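\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Sharp solvability for the linearized Ginzburg-Landau equation]{Sharp solvability for the Ginzburg-Landau equation linearized at an arbitrary vortex solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a nonconstant solution of the planar Ginzburg-Landau equation with finite potential energy, of any degree, radial or not. For every polynomial rate of growth or decay, we find the exact orthogonality conditions under which the equation linearized at $u$ can be solved, and we prove pointwise bounds of Green's function type for the inverse. No nondegeneracy is assumed. The resulting estimates are optimal for every pair of power weights and, on average over annuli, for arbitrary radial weights. They contain and refine a theorem of del Pino, Juneman and Musso on the degree-one vortex.
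\end{abstract}

\maketitle

\section{Introduction}

The cores of planar vortices are modelled by complex-valued solutions of the Ginzburg-Landau equation with finite potential energy,
\begin{equation}\label{GL}
\Delta u+(1-|u|^2)u=0\quad\text{in }\R^2,\qquad \int_{\R^2}(1-|u|^2)^2\,dx<\infty .
\end{equation}
Brezis, Merle and Rivi\`ere \cite{BMR} showed that a nonconstant solution satisfies $|u|\to1$ and has a degree $d\neq0$ at infinity. In polar coordinates $x=re^{i\theta}$, Shafrir \cite{Sh} proved that
\begin{equation}\label{shafrir}
1-|u|^2=d^2r^{-2}+o(r^{-2})\quad\text{as }r\to\infty .
\end{equation}
Conversely, $|u|\to1$ forces finite potential energy \cite{CWYY,LYYYZ}. The basic examples are the radial vortices $W_d=w_d(r)e^{id\theta}$, whose profile vanishes to order exactly $|d|$ at the origin and increases to $1$, see \cite{HH}. Chen, Liu, Wei and Yang \cite{CLWY} have recently found a nonradial example, of degree $8$ or $9$.

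We fix a nonconstant solution $u$ of (\ref{GL}) and study the problem
\begin{equation}\label{lin}
L[\phi]:=\Delta\phi+(1-|u|^2)\phi-2\re(\overline u\phi)u=h\quad\text{in }\R^2,
\end{equation}
for locally integrable $\phi$ and $h$, in the sense of distributions. The operator $L$ is symmetric for $\langle f,g\rangle:=\int\re(f\overline g)\,dx$, and it annihilates $iu$, $\partial_1u$ and $\partial_2u$. All vector spaces and linear maps below are real. Choose $R_0\ge2$ with $|u|\ge1/2$ for $r\ge R_0$, and define the \emph{components} of $\phi$ and $h$ by
\begin{equation}\label{comp}
\phi=iu(\psi_1+i\psi_2),\qquad h=iu(h_1+ih_2),\qquad r\ge R_0 .
\end{equation}
For $r<R_0$ the splitting plays no role, and we take real and imaginary parts as components. At infinity $L$ resembles $\Delta$ on the first component and $\Delta-2$ on the second.

For $u=W_1$, problem (\ref{lin}) was studied in weighted H\"older spaces by Pacard and Rivi\`ere \cite{PR}, mostly on bounded domains. Del Pino, Felmer and Kowalczyk \cite{DFK} solved it when $\int|h|^2(1+r^{2+\epsilon})\,dx<\infty$ and $h$ is orthogonal to the three functions above. The closest result to ours is due to del Pino, Juneman and Musso \cite[Theorem 1.1]{DJM}. For $u=W_1$ and locally bounded $h$ orthogonal to $\partial_1u$ and $\partial_2u$, they obtain a solution, with a norm estimate, for which
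\begin{equation}\label{djm}
h_1=O(r^{-2}),\ h_2=O(1)\quad\Longrightarrow\quad \psi_1=O((\log r)^2),\ \psi_2=O(1).
\end{equation}
They note that their Fourier method adapts to other polynomial rates, without formulating the result. Variants at $W_1$ are used for the Gross-Pitaevskii equation in \cite{DJM2,DJMW}.

Here we remove the restrictions on the degree, the symmetry and the weights, by estimating $\phi$ through explicit integrals of $|h_1|$ and $|h_2|$. Write $X=\max\{1,|x|\}$ and $Y=\max\{1,|y|\}$, and set
\[
Z_\mu:=\{z:\ L[z]=0\text{ in }\R^2,\ z=O(X^\mu)\},\qquad \cA_s(\phi):=\frac1{s^2}\int_{s<|x|<2s}|\phi|\,dx .
\]
Throughout, \emph{$m<n$ are consecutive elements of $\Z\setminus\{0\}$}. Thus $m=n-1$, except that $m=-1$ when $n=1$. We put
\begin{gather*}
\|h\|_n:=\int_{\R^2}Y^{-n}\big(|h_1|+Y^{-2}|h_2|\big)\,dy,\\
\kappa(s):=\min\{s^m,s^n\},\qquad \Lambda(x,y):=\frac{X+Y}{1+|x-y|}+\log^+\frac1{|x-y|}.
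\end{gather*}
Let $K$ be the decaying fundamental solution of $\Delta-2$. Finally, define the radial function
\[
\Psi[h](x):=\frac1{2\pi}\int_{\R^2}\log^+\Big(\frac XY\Big)\re\big(h\,\overline{iu}\big)\,dy\quad\text{if }n=1,\qquad \Psi[h]:=0\quad\text{if }n\ne1 .
\]

\begin{theorem}\label{main}
Let $u$ be any nonconstant solution of (\ref{GL}), let $n\in\Z\setminus\{0\}$, and suppose that $\|h\|_n<\infty$. Then (\ref{lin}) has a solution with $\cA_s(\phi)=o(s^n)$ as $s\to\infty$ if and only if
\begin{equation}\label{orth}
\langle h,z\rangle=0\quad\text{for all }z\in Z_{-n}.
\end{equation}
This solution is unique modulo $Z_{n-1}$. It can be chosen to depend linearly on $h$ and to satisfy, for almost every $x$,
\begin{align}
\big|\psi_1-\Psi[h]\big|(x)&\le C\int_{\R^2}\kappa\Big(\frac XY\Big)\bigg(\log\Big(2+\frac X{|x-y|}\Big)|h_1|+\frac{\Lambda}{Y^2}|h_2|\bigg)dy,\label{est1}\\
\big|\psi_2-K*h_2\big|(x)&\le\frac C{X^2}\int_{\R^2}\kappa\Big(\frac XY\Big)\bigg(\Lambda|h_1|+\frac{\Lambda^2}{Y^2}|h_2|\bigg)dy,\label{est2}
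\end{align}
where $C$ depends only on $u$, $R_0$ and $n$.
\end{theorem}

The integrals in (\ref{orth}) converge absolutely, because the components of $z\in Z_{-n}$ turn out to be $O(r^{-n})$ and $O(r^{-n-2})$. For power weights we obtain the following complete answer.

\begin{theorem}\label{powers}
Let $\alpha,\beta\in\R$ and $\gamma=\max\{\alpha,\beta\}$, and choose $n$ so that $m\le\gamma<n$. Put $\ell=\log(2X)$ if $\gamma\in\Z\setminus\{0\}$, and $\ell=1$ otherwise. If
\begin{equation}\label{hpow}
|h_1|\le X^{\alpha-2},\qquad|h_2|\le X^\beta,
\end{equation}
and (\ref{orth}) holds, then the solution of Theorem \ref{main} satisfies
\begin{equation}\label{phipow}
\big|\psi_1-\Psi[h]\big|\le CX^\gamma\ell,\qquad|\psi_2|\le C\big(X^\beta+X^{\gamma-2}\ell\big),
\end{equation}
with $C$ independent of $h$. For every $(\alpha,\beta)$ there is such an $h$ for which each solution with $\cA_s(\phi)=o(s^n)$ attains both bounds, up to a constant factor, on every large circle.
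\end{theorem}

The next result shows that neither the weight $\kappa$ nor the hypothesis $\|h\|_n<\infty$ can be improved, whichever radial bounds are imposed on $h$.

\begin{theorem}\label{optimal}
Let $H_1,H_2\ge0$ be radial and locally integrable, and put
\[
I(s):=\int_{\R^2}\kappa(s/Y)\big(H_1+Y^{-2}H_2\big)\,dy\in[0,\infty].
\]
\begin{enumerate}[(i)]
\item If $|h_j|\le H_j$ for $j=1,2$ in Theorem \ref{main}, then the solution given there satisfies $\cA_s(\phi-iu\Psi[h])\le CI(s)$ for $s\ge R_0$.
\item There is $h$ with $|h_j|\le H_j$ and $\Psi[h]=0$ such that, whenever $L[\phi]=h$ outside some ball and $\cA_s(\phi)=o(s^n)$,
\[
\cA_s(\phi)\ge cI(s)-O(s^m)\quad\text{as }s\to\infty .
\]
Here $c>0$ is independent of $H_1$, $H_2$ and $\phi$. In particular, no such $\phi$ exists if $\int Y^{-n}(H_1+Y^{-2}H_2)\,dy=\infty$.
\end{enumerate}
\end{theorem}

Since (ii) only uses the equation outside a ball, it is unaffected by modifying $h$ on a compact set to arrange (\ref{orth}). Our last theorem describes the orthogonality conditions.

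\begin{theorem}\label{kernel}
The spaces $Z_\mu$ are finite dimensional, and the following hold.
\begin{enumerate}[(i)]
\item $\dim Z_k=2k+1+\dim Z_{-k-1}$ for all integers $k\ge0$, and
\[
Z_{-1}=\spn\{\partial_1u,\partial_2u\}\oplus Z_{-2},\qquad Z_1=Z_0=\R\,iu\oplus Z_{-1}.
\]
\item If $u=W_d$ with $d\ge1$, then $Z_{-2d}=\{0\}$. Thus (\ref{orth}) is void for $n\ge2d$.
\item If $Z_{-2}=\{0\}$, then $u$ equals $W_d$ up to a translation and a constant phase.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $u=W_1$ and $\alpha=\beta=0$. By Theorem \ref{kernel}, (\ref{orth}) consists of the two conditions in \cite{DJM}, and Theorem \ref{powers} gives
\[
|\psi_1-\Psi[h]|+|\psi_2|\le C .
\]
Since $|\Psi[h]|\le C(\log 2X)^2$, this implies (\ref{djm}). The bound on $\phi/W_1$ near the origin, which is part of the norm in \cite{DJM}, follows by subtracting a combination of $\partial_1u,\partial_2u$ to make $\phi(0)=0$ and using the interior gradient estimate. All the growth in (\ref{djm}) is therefore carried by one explicit radial function, and a bounded solution exists exactly when $\Psi[h]$ is bounded.
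\end{remark}

\begin{remark}
For $n=1$, the two translation conditions suffice if and only if $Z_{-2}=\{0\}$, that is, if and only if the bounded kernel is spanned by $iu,\partial_1u,\partial_2u$. In that case (\ref{orth}) amounts to no condition for $n\ge2$ and to $2|n|+1$ conditions for $n\le-1$. This nondegeneracy holds for $W_1$, and for $W_2$ and $W_3$ by del Pino, Liu, Musso, Wei and Yang \cite[Theorem 1.1]{DLMWY}. By Theorem \ref{kernel}(iii) it fails at the solution of \cite{CLWY}, so the additional conditions in (\ref{orth}) do occur. We do not decide whether every $W_d$ is nondegenerate. See \cite{Rens} for a computer-assisted treatment of $d=4$, and \cite{Be} for a general claim whose proof is questioned in \cite{DLMWY}. None of these works is used in our proofs.
\end{remark}

Since $u$ need not be symmetric, we replace Fourier modes by a decomposition of $h$ into dyadic annuli. Each piece is solved exactly near its annulus, and the solution is then corrected using the asymptotics of the homogeneous equation. What remains is supported in a fixed ball, and a Fredholm alternative removes it.

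The formulation in terms of $\psi_1,\psi_2$ comes from \cite{DFK,DJM}. The modified Newtonian potentials and the role of integer exponents are classical \cite{Mc,LM}, although that theory does not apply directly to $L$, whose components scale differently. Related far-field operators are treated by Jaramillo \cite{Ja}. The dimension count in Theorem \ref{kernel}(i) is a relative index argument of the kind used in \cite{MPU}, and the positivity argument in Theorem \ref{kernel}(ii) adapts the maximum principle for Fourier modes in \cite{DJM}.

Sections \ref{sechom}--\ref{secsum} contain the proof of Theorem \ref{main} and of the upper bounds in Theorems \ref{powers} and \ref{optimal}. The lower bounds are proved in Section \ref{secopt}, and Theorem \ref{kernel} in Section \ref{secker}.

\section{The homogeneous problem at infinity}\label{sechom}

We first describe the polynomially bounded solutions of $L[\phi]=0$ outside a ball. For $r\ge R_0$ write $u=\rho e^{i(d\theta+\sigma)}$ with $\rho=|u|$, and set
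\[
A=d\nabla\theta+\nabla\sigma,\qquad b=2\nabla\rho/\rho,\qquad V=2(1-\rho^2).
\]
In this region (\ref{lin}) is equivalent to
\begin{align}
\Delta\psi_1&=h_1-b\cdot\nabla\psi_1+2A\cdot\nabla\psi_2,\label{sys1}\\
(\Delta-2)\psi_2&=h_2-b\cdot\nabla\psi_2-V\psi_2-2A\cdot\nabla\psi_1.\label{sys2}
\end{align}
We measure $\phi$ by the function
\[
N(\phi):=|\psi_1|+r|\nabla\psi_1|+r^2\big(|\psi_2|+|\nabla\psi_2|\big)\quad\text{for }r\ge R_0,
\]
with $N(\phi):=|\phi|$ for $r<R_0$. Let $\cH_k=\spn\{r^k\cos k\theta,r^k\sin k\theta\}$ for $k\in\Z\setminus\{0\}$, and $\cH_0=\spn\{1,\log r\}$.

\begin{proposition}\label{expansion}
\begin{enumerate}[(i)]
\item For each $k\in\Z$ there is a linear map $P\mapsto\zeta_P$ from $\cH_k$ to $C^\infty(\R^2)$ such that $L[\zeta_P]$ has compact support and
\[
N\big(\zeta_P-iu(P+i\,d\,r^{-2}\partial_\theta P)\big)=O(r^{k-1/2})\quad\text{as }r\to\infty.
\]
For $P=1$ we have $\zeta_P=iu$. For $P=\log r$, the function $\zeta_{\log}:=\zeta_P$ satisfies
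\begin{equation}\label{zetalog}
N(\zeta_{\log}-iu\log r)=O(r^{-1}).
\end{equation}
\item Given integers $j\le k$, there are $C$ and $R$ with the following property. If $S\ge R$, and $L[\phi]=0$ and $|\phi|\le(r/S)^{k+1/2}$ for $r>S$, then there are unique $P_l\in\cH_l$ such that
\[
N\Big(\phi-\sum_{l=j}^k\zeta_{P_l}\Big)\le C(r/S)^{j-1/2}\quad\text{for }r\ge2S .
\]
They depend linearly on $\phi$, and $|P_l|+S|\nabla P_l|\le C$ on $\{r=S\}$.
\end{enumerate}
\end{proposition}

\subsection{Preliminary estimates}
For $s\ge1$ we have the interior estimates
\begin{align}
|\nabla v(x)|&\le C\Big(s^{-1}\sup_{B_s(x)}|v|+s\sup_{B_s(x)}|\Delta v|\Big),\label{P}\\
|v(x)|+|\nabla v(x)|&\le C\Big(e^{-s}\sup_{B_s(x)}|v|+\sup_{B_s(x)}|(\Delta-2)v|\Big).\label{M}
\end{align}
The first is standard. The second follows from the maximum principle, with a constant plus a multiple of $\cosh\xi_1\cosh\xi_2$ as a barrier for $v(x+\xi)$, and from (\ref{P}) on the unit ball. Since $-2\pi K$ is the Bessel function $K_0(\sqrt2|x|)$, we also have
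\[
|K|+|\nabla K|\le CJ,\qquad J(x):=e^{-|x|}/|x|,\qquad J*X^\mu\le C_\mu X^\mu .
\]

\begin{lemma}\label{poisson}
For $\mu\notin\Z$ there is a linear operator $\Gamma_\mu$ such that, if $|f|\le r^{\mu-2}$, then $p=\Gamma_\mu f$ satisfies $\Delta p=f$ and $|p|+r|\nabla p|\le C_\mu r^\mu$ in $\R^2\setminus\{0\}$.
\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. Let $j=\lfloor|\mu|\rfloor$ and $\Phi(\xi)=\log|1-\xi|+\re\sum_{l=1}^j\xi^l/l$. Let $\Gamma_\mu$ have the kernel $\Phi(x/y)/2\pi$ if $\mu>0$, and $\Phi(y/x)/2\pi$ if $\mu<0$. It differs from the Newtonian kernel by a function harmonic in $x\ne0$. A change of variables gives
\[
|p|+r|\nabla p|\le Cr^\mu\int_{\R^2}\big(|\Phi|+|\xi||\nabla\Phi|\big)|\xi|^{-|\mu|-2}\,d\xi .
\]
The bracket is $O(|\xi|^{j+1})$ at zero, $O(|\xi|^j\log|\xi|)$ at infinity, and integrable near $\xi=1$. As $j<|\mu|<j+1$, the integral converges.
\end{proof}

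Bounds like the following are known, see \cite{Sh} and \cite[Lemma 2.2]{LZ}. We derive them from (\ref{shafrir}).

\begin{lemma}\label{coeff}
As $r\to\infty$, we have $\nabla u=O(r^{-1})$ and
\[
V=O(r^{-2}),\qquad b=O(r^{-3}),\qquad A=d\nabla\theta+O(r^{-2}),\qquad\nabla A=O(r^{-2}).
\]
\end{lemma}

\begin{proof}
By (\ref{shafrir}), $V$ and $\Delta u$ are $O(r^{-2})$. So (\ref{P}) with $s=r/2$ gives $\nabla u=O(r^{-1})$. Equation (\ref{GL}) splits into
\[
\Delta\rho=\rho\big(|A|^2-1+\rho^2\big),\qquad\Delta\sigma=-b\cdot A .
\]
Interior $C^{1,1/2}$ estimates for $u-u(x)$ and $1-\rho$ show that the $C^{0,1/2}(B_1(x))$ norms of $A$ and $b$ are $O(r^{-1})$ and $O(r^{-2})$. Hence $\Delta\sigma$ is $O(r^{-3})$ in $C^{0,1/2}(B_{r/2}(x))$. Since $\sigma$ has bounded oscillation on this ball, Schauder estimates give $\nabla A=O(r^{-2})$. Differentiating the equation for $\rho$, we find
\[
(\Delta-2)\partial_j\rho=\big(|A|^2-3(1-\rho^2)\big)\partial_j\rho+\rho\,\partial_j|A|^2=O(r^{-3}),
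\]
and (\ref{M}) yields $b=O(r^{-3})$.

Now $\Delta\sigma=O(r^{-4})$. The function $\sigma-\Gamma_{-3/2}(1_{r>R_0}\Delta\sigma)$ is harmonic for $r>R_0$, with gradient $O(r^{-1})$. Therefore $\nabla\sigma=c\nabla\log r+O(r^{-2})$. The field $\rho^2A=\operatorname{Im}(\overline u\nabla u)$ is divergence free in the whole plane, so its flux vanishes and $c=0$.
\end{proof}

\begin{lemma}\label{interior}
If $r=|x|\ge20R_0$ and $L[\phi]=0$ in $B_{r/2}(x)$, then
\[
N(\phi)(x)+r^3|\Delta\psi_1(x)|\le C\sup_{B_{r/2}(x)}|\phi| .
\]
\end{lemma}

\begin{proof}
Assume that the supremum is $1$. At each step below we reduce the radius of the ball by $r/20$. Since $|\Delta\phi|\le C$, estimate (\ref{P}) with $s=1$ bounds $\nabla\psi_1$ and $\nabla\psi_2$. By (\ref{sys2}) and (\ref{M}), $|\psi_2|+|\nabla\psi_2|\le Cr^{-1}$. Then (\ref{sys1}) gives $|\Delta\psi_1|\le Cr^{-2}$, so $|\nabla\psi_1|\le Cr^{-1}$ by (\ref{P}). Using (\ref{sys2}) and (\ref{M}) again, $|\psi_2|+|\nabla\psi_2|\le Cr^{-2}$. Finally (\ref{sys1}) gives $|\Delta\psi_1|\le Cr^{-3}$.
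\end{proof}

\begin{lemma}\label{exterior}
For $\mu\notin\Z$ there are constants $C,R$ and a linear operator $T_\mu$ with the following property. If $|h|\le X^{\mu-2}$, then $\phi=T_\mu h\in C^1(\R^2)$ satisfies $N(\phi)\le CX^\mu$. The function $h-L[\phi]$ is supported in $B_R$, bounded by $C$, and continuous if $h$ is.
\end{lemma}

\begin{proof}
For large $R'$ we solve (\ref{sys1})--(\ref{sys2}) in $\{r>R'\}$ with $\psi_1=\Gamma_\mu f$ and $\psi_2=K*g$, where $f$ and $g$ vanish in $B_{R'}$. The system takes the form $(f,g)=(h_1,h_2)+\mathcal T(f,g)$ on $\{r>R'\}$. In the norm $\|f\|=\sup r^{2-\mu}|f|$, the pair $(f',g')=\mathcal T(f,g)$ satisfies
\[
\|f'\|\le\frac C{R'}\big(\|f\|+\|g\|\big),\qquad\|g'\|\le C\|f\|+\frac C{R'}\|g\|,
\]
by Lemmas \ref{poisson} and \ref{coeff}, with $C$ independent of $R'$. Thus $\|\mathcal T^2\|\le C/R'$, and the Neumann series converges for large $R'$. It remains to multiply the solution by a smooth cutoff which vanishes for $r\le2R'$ and equals $1$ for $r\ge3R'$.
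\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
(i) It suffices to treat the given basis of $\cH_k$, and for $P=1$ we take $iu$. Otherwise let $\phi^0$ be smooth and equal to $iu(P+i\,d\,r^{-2}\partial_\theta P)$ for large $r$. By Lemma \ref{coeff}, $L[\phi^0]=O(X^{k-3})$. The function $\phi^0-T_{k-1/2}L[\phi^0]$ solves the homogeneous equation for large $r$, so it is smooth there. We cut it off to obtain $\zeta_P$.

The function $\phi=\zeta_{\log}-iu\log r$ has $N(\phi)=O(r^{-1/2})$. It solves (\ref{sys1})--(\ref{sys2}) with $h_1=-b\cdot\nabla\log r=O(r^{-4})$ and $h_2=-2A\cdot\nabla\log r=O(r^{-3})$. Hence $\Delta\psi_1=O(r^{-7/2})$. Subtracting the potential given by $\Gamma_{-3/2}$ leaves a harmonic function which tends to zero, so $|\psi_1|+r|\nabla\psi_1|=O(r^{-1})$. Then $(\Delta-2)\psi_2=O(r^{-3})$, and (\ref{M}) gives (\ref{zetalog}).

(ii) By Lemma \ref{interior}, $|\psi_2|+r^2|\Delta\psi_1|\le C(r/S)^{k-1/2}$ for $r\ge2S$. The function
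\[
v=\psi_1-\Gamma_{k-1/2}(1_{r>2S}\Delta\psi_1)=\psi_1+O\big((r/S)^{k-1/2}\big)
\]
is harmonic for $r>2S$ and bounded by $C(r/S)^{k+1/2}$. Its Fourier series is therefore a sum of elements of $\cH_l$ with $l\le k$. Evaluation at $r=2S$ and $r=4S$ bounds their coefficients, in the variable $x/2S$, by $C$. Let $P_k$ be the term with $l=k$. It satisfies the stated bound, and $|v-P_k|\le C(r/S)^{k-1/2}$ for $r\ge4S$.

By (i), $|\zeta_{P_k}-iuP_k|\le CS^{-k}r^{k-1/2}$ for $r>S$. For $k=0$ we use here that $\zeta_P=iuP$ for constant $P$. It follows that
\[
|\phi-\zeta_{P_k}|\le C(r/S)^{k-1/2}\quad\text{for }r>S,
\]
the range $S<r<4S$ being trivial. We repeat this step down to $l=j$, and then apply Lemma \ref{interior}. Uniqueness, and hence linearity, holds because no nonzero $P\in\cH_l$ is $O(r^{l-1/2})$.
\end{proof}

\subsection{Leading terms and Green's formula}
Suppose that $L[\phi]=0$ for large $r$ and that $\cA_s(\phi)$ grows at most polynomially. By local elliptic estimates so does $\phi$, and Proposition \ref{expansion} applies. Either $N(\phi)$ decays faster than every power of $r$, or $\phi$ has a \emph{leading term} $P\in\cH_k\setminus\{0\}$:
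\begin{equation}\label{leading}
\psi_1=P+O(r^{k-1/2}),\qquad\psi_2=d\,r^{-2}\partial_\theta P+O(r^{k-5/2}).
\end{equation}
In the second case $\cA_s(\phi)$ and $\sup_{r=s}N(\phi)$ are comparable to $s^k$, or to $\log s$ if $k=0$ and $P$ is not constant.

Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_s(x)=\chi(|x|/s)$. If $\zeta$ is smooth and $L[\zeta]$ has compact support, then for large $s$
\begin{equation}\label{green}
\begin{split}
\big|\langle L[\phi],\chi_s\zeta\rangle-\langle\phi,L[\zeta]\rangle\big|&=\big|\langle\phi,2\nabla\chi_s\cdot\nabla\zeta+\zeta\Delta\chi_s\rangle\big|\\
&\le C\cA_s(\phi)\sup_{s<r<2s}N(\zeta),
\end{split}
\end{equation}
because $|\zeta|+r|\nabla\zeta|\le CN(\zeta)$. When $L[\phi]$ also has compact support, we write
\[
\cB(\phi,\zeta):=\langle L[\phi],\zeta\rangle-\langle\phi,L[\zeta]\rangle=\int_{\partial B_s}\re\big(\partial_r\phi\,\overline\zeta-\phi\,\partial_r\overline\zeta\big),\qquad s\text{ large}.
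\]
This form is antisymmetric, and $\cB(\zeta_{\log},iu)=2\pi$ by (\ref{zetalog}). Together with (\ref{green}), this shows that if $\phi=c_0iu+c_1\zeta_{\log}+O(r^{-1/2})$, then
\begin{equation}\label{flux}
\cB(\phi,iu)=2\pi c_1,\qquad\cB(\phi,\zeta_{\log})=-2\pi c_0 .
\end{equation}
In particular, the leading term of an entire solution of $L[z]=0$ never contains $\log r$. We record the consequences.

\begin{lemma}\label{jacobi}
We have $Z_\mu=Z_{\lfloor\mu\rfloor}$ and $Z_0=\R\,iu\oplus Z_{-1}$. If $k\in\Z$ and $z\in Z_k$, then $N(z)=O(X^k)$. If $L[z]=0$ in $\R^2$ and $\cA_s(z)=o(s^\mu)$, then $z\in Z_k$ for the largest integer $k<\mu$.
\end{lemma}

\section{Compactly supported right-hand sides}\label{seccomp}

The orthogonality conditions enter the construction only through the following Fredholm alternative.

\begin{proposition}\label{fredholm}
Let $\mu\notin\Z$ and $R>0$. The space $Z_{-\mu}$ is finite dimensional. For $h\in L^1$ supported in $B_R$ and orthogonal to $Z_{-\mu}$, equation (\ref{lin}) has a solution, linear in $h$, such that
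\[
|\phi(x)|\le C_{\mu,R}\int_{\R^2}\Big(X^\mu+\log^+\frac1{|x-y|}\Big)|h(y)|\,dy .
\]
\end{proposition}

\begin{proof}
Let $E_0=\frac1{2\pi}\chi_{1/2}\log|x|$, so that $\Delta E_0-\delta\in C_c^\infty$, and define $Qf:=f-L[E_0*f]$. The operator $L-\Delta$ is multiplication by a smooth matrix, while $E_0\in L^2$ and $\nabla E_0\in L^1$. So on functions supported in a fixed ball, $Q$ is bounded from $L^1$ to $L^2$, from $L^2$ to $C^0$, and from $L^\infty$ to the Lipschitz functions. It enlarges supports by at most $1$.

Let $\mathcal F$ be the Banach space of continuous $h$ such that $X^{2-\mu}h\to0$ at infinity, with norm $\sup X^{2-\mu}|h|$. Let $\mathcal R\subset\mathcal F$ consist of those $h$ for which (\ref{lin}) has a solution $\phi=O(X^\mu)$. For $h\in\mathcal F$ put
\[
h'=h-L[T_\mu h],\qquad\Pi h=T_\mu h+E_0*h'.
\]
Then $L[\Pi h]=h-Qh'$, and $h\mapsto Qh'$ is compact on $\mathcal F$ by the Arzel\`a--Ascoli theorem. Thus $L\Pi$ is a Fredholm operator whose range lies in $\mathcal R$. It follows that $\mathcal R$ is closed and has finite codimension. Moreover $L$ has a linear right inverse on $\mathcal R$ with $|\phi|\le CX^\mu\|h\|_{\mathcal F}$. To define it, use $\Pi$ composed with a bounded right inverse of $L\Pi$ on the range of $L\Pi$, and any linear choice on a finite dimensional complement.

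The dual of $\mathcal F$ consists of the measures $z$ with $\int X^{\mu-2}\,d|z|<\infty$. If $z$ annihilates $\mathcal R$, which contains $L[C_c^\infty]$, then $L[z]=0$. So $z$ is smooth with $\cA_s(z)=o(s^{-\mu})$, and $z\in Z_{-\mu}$ by Lemma \ref{jacobi}. Conversely, each $z\in Z_{-\mu}=Z_{\lfloor-\mu\rfloor}$ lies in the dual and annihilates $\mathcal R$, by (\ref{green}). Hence $Z_{-\mu}$ is finite dimensional, and by the Hahn--Banach theorem $\mathcal R=\{h\in\mathcal F:h\perp Z_{-\mu}\}$.

Now let $h$ be as in the statement. The function $E_0*(h+Qh)$ has compact support, satisfies the required bound, and is mapped by $L$ to $h-Q^2h$. Therefore $Q^2h$ is orthogonal to $Z_{-\mu}$. Since $\|Q^2h\|_{\mathcal F}\le C\|h\|_{L^1}$, we finish by applying the right inverse to $Q^2h$.
\end{proof}

\section{Right-hand sides supported in an annulus}\label{secann}

In this section $h\in L^1$ is supported in $\{S\le r\le2S\}$, and
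\[
M:=\|h_1\|_{L^1}+S^{-2}\|h_2\|_{L^1}.
\]
All constants are independent of $S$ and $h$. We solve (\ref{lin}) up to an error near the origin, with no orthogonality assumption.

\begin{proposition}\label{annulus}
There are constants $C$, $R$ and $S_0>R$ such that for $S\ge S_0$ there is a function $\phi$, linear in $h$, which satisfies (\ref{est1}) and (\ref{est2}). The error $g=h-L[\phi]$ is supported in $B_R$, and
\[
|g|\le CMS^{-n},\qquad\langle g,z\rangle=\langle h,z\rangle\quad\text{for all }z\in Z_{-n}.
\]
If $n=1$, then in addition $\langle g,iu\rangle=0$.
\end{proposition}

\subsection{The solution near the annulus}
Write $t=|x-y|$, and let
\[
\Omega=\{S/4<r<8S\},\qquad\Omega'=\{S/2<r<4S\}.
\]

\begin{lemma}\label{local}
For large $S$, the equation $L[\phi]=h$ has a solution in $\Omega$, linear in $h$, such that
\begin{align}
|\psi_1|&\le C\int\Big(\log\Big(2+\frac St\Big)|h_1|+\frac{|h_2|}{S(1+t)}\Big)dy,\label{loc1}\\
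|\psi_2-K*h_2|&\le C\int\Big(\frac{|h_1|}{S(1+t)}+\frac{|h_2|}{S^2(1+t)^2}\Big)dy,\label{loc2}
\end{align}
and $N(\phi)\le CM$ in $\Omega\setminus\Omega'$.
\end{lemma}

\begin{proof}
Assume $h\ne0$, and define
\[
E(x)=\frac1{2\pi}\log\frac{|x|}S,\qquad\omega(x)=\int\Big(\frac{|h_1|}t+\frac{|h_2|}{S\,t(1+t)}\Big)dy .
\]
We claim that
\begin{equation}\label{conv}
J*\omega\le C\omega,\qquad|\nabla E|*(1_\Omega\,\omega)\le C(S\log S)\,\omega\quad\text{in }\Omega .
\end{equation}
It suffices to check this with $\omega(\xi)$ replaced by $1/a(|\xi-y|)$, where $a(t)=t$ or $a(t)=t(1+t)$. Split the integral at $|\xi-y|=t/2$. The outer region contributes at most $C/a(t)$ to the first convolution and $CS/a(t)$ to the second. In the inner region $J(x-\xi)\le Ce^{-t/2}/t$ and $|\nabla E(x-\xi)|\le C/t$, while the integral of $1/a$ is at most $Ct$ or $C\log(1+t)$ for the two choices of $a$. Since $t\le16S$, this proves (\ref{conv}).

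Our first approximation is
\[
q=K*h_2,\qquad p=E*(h_1+2\widetilde A\cdot\nabla q),
\]
where $\widetilde A=(\chi_{8S}-\chi_{S/8})A$. This field equals $A$ in $\Omega$, and $|\widetilde A|+S|\nabla\widetilde A|\le C/S$. Clearly $|q|+|\nabla q|\le CS\omega$. To estimate $p$, write
\[
\widetilde A(\xi)\cdot\nabla K(\xi-y)=A(y)\cdot\nabla K(\xi-y)+O\big(S^{-2}e^{-|\xi-y|}\big).
\]
From $(\Delta-2)K=\delta$ we get $2E*\nabla K=\nabla(K-E)$. The logarithmic singularities of $K$ and $E$ cancel, so
\[
|\nabla(K-E)|(x-y)\le\frac C{1+t},\qquad|\nabla^2(K-E)|(x-y)\le\frac C{t(1+t)} .
\]
The remainder contributes at most $CS^{-2}\big(1+|\log\frac S{1+t}|\big)$ to the kernel of $h_2\mapsto p$, and $CS^{-2}(1+t)^{-1}$ to its gradient. As $t\le16S$, we conclude that in $\Omega$ the function $p$ obeys the bound (\ref{loc1}), and $|\nabla p|\le C\omega$.

We now set $\psi_1=p+E*f$ and $\psi_2=q+K*g$, with $f$ and $g$ vanishing outside $\Omega$. In $\Omega$, the system (\ref{sys1})--(\ref{sys2}) becomes
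\begin{align*}
f&=-b\cdot\nabla(p+E*f)+2A\cdot\nabla K*g,\\
g&=-(b\cdot\nabla+V)(q+K*g)-2A\cdot\nabla(p+E*f).
\end{align*}
Use the norms $\|f\|=\|S^2f/\omega\|_{L^\infty}$ and $\|g\|=\|Sg/\omega\|_{L^\infty}$. The terms involving $p$ and $q$ have bounded norms. By (\ref{conv}) and Lemma \ref{coeff}, the remaining linear map $(f,g)\mapsto(f',g')$ satisfies
\[
\|f'\|\le C\frac{\log S}{S^2}\|f\|+C\|g\|,\qquad\|g'\|\le C\frac{\log S}S\big(\|f\|+\|g\|\big).
\]
Its square has norm $O(S^{-1}\log S)$. The Neumann series therefore gives a solution with $|f|\le CS^{-2}\omega$ and $|g|\le CS^{-1}\omega$. Each term of the series is linear in $h$, and the series converges in $L^1$, so the solution is linear in $h$.

Since $t(1+t)\ge t^{3/2}$, scaling gives
\[
|E*f|\le C\big(S^{-1}\|h_1\|_{L^1}+S^{-5/2}\|h_2\|_{L^1}\big)\le CM\quad\text{in }\Omega,
\]
which proves (\ref{loc1}). As $K$ has only a logarithmic singularity, convolution with $|K|$ takes $t^{-1}$ and $(t(1+t))^{-1}$ to $O((1+t)^{-1})$ and $O((1+t)^{-2})$. This proves (\ref{loc2}). Finally, (\ref{conv}) gives
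\[
|\nabla\psi_1|+S|K*g|+S|\nabla K*g|\le C\omega .
\]
In $\Omega\setminus\Omega'$ we have $t\ge S/2$. There $\omega\le CM/S$ and $|q|+|\nabla q|\le Ce^{-S/2}\|h_2\|_{L^1}$, so $N(\phi)\le CM$.
\end{proof}

\subsection{The correction away from the annulus}
Note that $\Lambda\ge2/3$. So a term with $|\psi_1|+X^2|\psi_2|\le CM\kappa(X/S)$ is dominated by the right-hand sides of (\ref{est1}) and (\ref{est2}). We call such a term \emph{admissible}.

\begin{proof}[Proof of Proposition \ref{annulus}]
Multiply the solution of Lemma \ref{local} by $\eta=\chi_{4S}-\chi_{S/4}$, and call the product $\phi^{\rm near}$. The function $(1-\eta)K*h_2$ is exponentially small in $X+S$, relative to $\|h_2\|_{L^1}$. Hence $\phi^{\rm near}$ satisfies (\ref{est2}), and it satisfies (\ref{est1}) with $\Psi[h]$ omitted. The error $F=L[\phi^{\rm near}]-h$ vanishes outside $\Omega$, and $|F|\le CMS^{-2}$.

By Lemma \ref{exterior}, $v=T_{n+1/2}F$ satisfies $N(v)\le CM(X/S)^{n+1/2}$. Apply Proposition \ref{expansion}(ii) to $v$ in $\{r>8S\}$, with $j=m$ and $k=n$. Since $m,n\ne0$, the resulting terms satisfy
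\[
N(\zeta_{P_l})\le CM(X/S)^l\quad\text{in }\R^2,\qquad l\in\{m,n\}.
\]
Put
\[
\phi^{\rm far}=\zeta_{P_n}-v,\qquad\phi'=\phi^{\rm near}+\phi^{\rm far}.
\]
Then $h-L[\phi']$ is supported in a fixed ball and bounded by $CMS^{-n}$. Moreover
\begin{equation}\label{far}
\begin{aligned}
N(\phi^{\rm far})&\le CM(X/S)^n&&\text{for }r\le16S,\\
N(\phi^{\rm far}-c_0iu-c_1\zeta_{\log})&\le CM(X/S)^m&&\text{for }r\ge16S,
\end{aligned}
\end{equation}
where $c_0=c_1=0$ unless $n=1$. If $n\ne1$, then $\phi^{\rm far}$ is admissible and we take $\phi=\phi'$.

Let $n=1$, and define
\begin{equation}\label{a01}
a_1=\frac1{2\pi}\langle h,iu\rangle,\qquad a_0=-\frac1{2\pi}\langle h,iu\log X\rangle .
\end{equation}
The function $\Psi[h]$ vanishes for $r\le S$, is $O(M)$ for $r\le16S$, and equals $a_0+a_1\log r$ for $r\ge2S$. On any fixed ball, $\phi'$ and $h-L[\phi']$ are $O(M/S)$. By (\ref{zetalog}),
\[
|\langle h,\zeta_{\log}-iu\log r\rangle|\le C\big(S^{-1}\|h_1\|_{L^1}+S^{-3}\|h_2\|_{L^1}\big)=CM/S .
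\]
Thus (\ref{flux}), applied to $\phi'$, gives $|a_0-c_0|+|a_1-c_1|\le CM/S$. We take
\[
\phi=\phi'+(a_0-c_0)iu+(a_1-c_1)\zeta_{\log}.
\]
The added terms have $N\le CMS^{-1}\log(2X)\le CMX/S$, and they change $L[\phi']$ by $O(M/S)$ on a fixed ball. Using (\ref{far}), (\ref{zetalog}) and $|a_1|\le CM$, we see that $\phi-\phi^{\rm near}-iu\Psi[h]$ is admissible. This proves (\ref{est1}) and (\ref{est2}). Also $\langle L[\phi],iu\rangle=2\pi a_1$ by (\ref{flux}), so $\langle g,iu\rangle=0$.

For every $n$ we have $\phi=o(r^n)$ at infinity. By (\ref{green}) and Lemma \ref{jacobi}, $\langle L[\phi],z\rangle=0$ for $z\in Z_{-n}$, which is the remaining assertion.
\end{proof}

\section{Summing over the annuli}\label{secsum}

We begin by averaging the kernels in (\ref{est1}) and (\ref{est2}). For $s\ge R_0$ and every $y$, integration in $x$ over $\{s<|x|<2s\}$ gives
\begin{gather*}
\int\Big(\log\Big(2+\frac X{|x-y|}\Big)+\Lambda\Big)dx\le Cs^2,\qquad\int\Lambda^2\,dx\le Cs^2\log s,\\
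\int|K(x-y)|\,dx\le Cs^2Y^{-2}\kappa(s/Y).
\end{gather*}
Indeed, the last integral is bounded, and it is exponentially small in $s+Y$ unless $s/2\le Y\le4s$. So (\ref{est1}) and (\ref{est2}) imply
\begin{equation}\label{avg}
\cA_s\big(\phi-iu\Psi[h]\big)\le C\int_{\R^2}\kappa(s/Y)\big(|h_1|+Y^{-2}|h_2|\big)\,dy .
\end{equation}
This gives Theorem \ref{optimal}(i) once Theorem \ref{main} is proved.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L[\phi]=h$, $\cA_s(\phi)=o(s^n)$ and $z\in Z_{-n}$. By Lemma \ref{jacobi}, $\re(h\overline z)$ is integrable, and letting $s\to\infty$ in (\ref{green}) gives $\langle h,z\rangle=0$. The same lemma gives uniqueness modulo $Z_{n-1}$.

Now assume (\ref{orth}). For $j\ge0$, let $h^j$ be the restriction of $h$ to $\{S_j\le r<2S_j\}$, where $S_j=2^jS_0$. Let $\phi^j$, $g^j$ and $M_j$ be the corresponding objects in Proposition \ref{annulus}. Then
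\[
\sum_jM_jS_j^{-n}\le C\|h\|_n .
\]
On any fixed ball $|\phi^j|\le CM_jS_j^{-n}$ for large $j$. Hence $\sum\phi^j$ converges in $L^1_{\rm loc}$, and $\sum g^j$ converges uniformly.

Let $h^c$ be the restriction of $h$ to $B_{S_0}$. Put $\phi^c=0$ if $n\ne1$. If $n=1$, put $\phi^c=a_0iu+a_1\zeta_{\log}$, with $a_0,a_1$ defined by (\ref{a01}) for $h^c$. In that case (\ref{zetalog}) and (\ref{flux}) give
\[
|\psi^c_1-\Psi[h^c]|+X^2|\psi^c_2|\le CX^{-1}\|h\|_n,\qquad\langle h^c-L[\phi^c],iu\rangle=0 .
\]
The total error
\[
g=h-L\Big[\phi^c+\sum_j\phi^j\Big]=h^c-L[\phi^c]+\sum_jg^j
\]
is supported in a fixed ball, and $|g|\le|h^c|+C\|h\|_n$. For $z\in Z_{-n}$ we have $\langle L[\phi^c],z\rangle=0$ by (\ref{green}), so $\langle g,z\rangle=\langle h,z\rangle=0$. If $n=1$, then also $\langle g,iu\rangle=0$. By Lemma \ref{jacobi}, in all cases $g$ is orthogonal to $Z_{-m-1/2}$.

Proposition \ref{fredholm} with $\mu=m+1/2$ now gives a solution of $L[\phi^*]=g$. Proposition \ref{expansion}(ii), with $j=k=m$ and $S$ fixed, improves its bound at infinity to $N(\phi^*)\le Cr^m\|h\|_n$. Therefore
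\[
|\psi^*_1|+X^2|\psi^*_2|+X^2|K*h^c_2|\le CX^m\|h\|_n+C\int\log^+\frac1{|x-y|}\,|h^c|\,dy .
\]
Since $X,Y\ge1$, we have $X^mY^{-n}\le\kappa(X/Y)$. Thus $\phi=\phi^c+\phi^*+\sum_j\phi^j$ solves (\ref{lin}), is linear in $h$, and satisfies (\ref{est1}) and (\ref{est2}).

Finally, $s^{-n}\kappa(s/Y)\le Y^{-n}$ and $s^{-1}\log^+(2s/Y)\le2/Y$, and both left-hand sides tend to zero as $s\to\infty$. So (\ref{avg}) and dominated convergence give $\cA_s(\phi)=o(s^n)$.
\end{proof}

\begin{proof}[Proof of the bounds (\ref{phipow})]
As $\gamma<n$, (\ref{hpow}) implies $\|h\|_n<\infty$. Split the integrals in (\ref{est1}) and (\ref{est2}) into the regions $\{S\le Y<2S\}$, with $S=1,2,4,\dots$. On each region the integrals of $\log(2+X/|x-y|)$ and $\Lambda$ are $O(S^2)$. The same holds for $\Lambda^2$, except when $S/4\le X\le4S$, where a factor $\log(2X)$ appears. Moreover,
\[
\sum_S\kappa(X/S)S^\gamma=X^m\sum_{S\le X}S^{\gamma-m}+X^n\sum_{S>X}S^{\gamma-n}\le CX^\gamma\ell .
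\]
This proves the first bound. The second follows because the remaining terms satisfy $|K*h_2|+X^{\beta-2}\log(2X)\le CX^\beta$.
\end{proof}

\section{Optimality of the estimates}\label{secopt}

For general weights we test the equation against the functions $\zeta_P$. For power weights, where each component is bounded from below, we use explicit examples.

\begin{proof}[Proof of Theorem \ref{optimal}(ii)]
Let $h=0$ in $B_{R_0}$, and elsewhere put
\[
h_1=\frac{H_1}{8\rho^2}\big(\cos m\theta+\cos n\theta\big),\qquad h_2=-\frac{\operatorname{sgn}(d)H_2}{8\rho^2}\big(\sin|m|\theta+\sin|n|\theta\big).
\]
Then $|h_j|\le H_j$. Also $\Psi[h]=0$, since $\re(h\overline{iu})=\rho^2h_1$ has zero mean on circles. Write $H=H_1+Y^{-2}H_2$. For $k\in\{m,n\}$ take $P=r^{-k}\cos k\theta$. The components of $\zeta_P$ are
\[
r^{-k}\big(\cos k\theta+o(1)\big),\qquad-d|k|\,r^{-k-2}\big(\sin|k|\theta+o(1)\big).
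\]
So on large circles the mean of $\re(h\overline{\zeta_P})$ is at least $cr^{-k}H$. Testing the equation with $(\chi_{s'}-\chi_s)\zeta_P$, as in (\ref{green}), we obtain for large $s<s'$
\[
\int(\chi_{s'}-\chi_s)Y^{-k}H\,dy\le C\big(s^{-k}\cA_s(\phi)+s'^{-k}\cA_{s'}(\phi)\big).
\]
For $k=n$ let $s'\to\infty$. For $k=m$ fix the smaller radius and call the larger one $s$. This gives
\[
\int(1-\chi_s)\Big(\frac sY\Big)^nH\,dy\le C\cA_s(\phi),\qquad\int\chi_s\Big(\frac sY\Big)^mH\,dy\le C\cA_s(\phi)+O(s^m).
\]
The sum of the two left-hand sides is at least $I(s)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{powers}]
Let $k=|m|$ if $\gamma=m$, and $k=1$ otherwise. For $r>1$, the function $p=r^\gamma\ell\cos k\theta$ satisfies $\Delta p=\lambda r^{\gamma-2}\cos k\theta$. Here $\lambda=2\gamma$ or $\lambda=\gamma^2-1$ respectively, so $\lambda\ne0$. Define
\[
q=d\,r^{-2}\partial_\theta p+r^\beta\quad\text{if }\alpha\ge\beta,\qquad q=\frac\lambda{2dk}\,r^\beta\sin k\theta\quad\text{if }\alpha<\beta .
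\]
Let $\phi^0$ be smooth and equal to $iu(p+iq)$ for large $r$. In the first case the leading terms involving $p$ cancel in (\ref{sys2}). In the second, $\Delta p$ cancels the leading part of $2A\cdot\nabla q$ in (\ref{sys1}). By Lemma \ref{coeff}, in both cases $L[\phi^0]=h'+h''$, where $h'$ satisfies (\ref{hpow}) up to a constant and $h''=O(X^{\gamma-3}\ell)$.

Choose a noninteger $\mu\in(\gamma-1,\gamma)$, and set $\phi=\phi^0-T_\mu h''$ and $h=L[\phi]$. A constant multiple of $h$ satisfies (\ref{hpow}). Condition (\ref{orth}) holds by Theorem \ref{main}, since $\phi=o(r^n)$.

Every other solution with $\cA_s=o(s^n)$ differs from $\phi$ by an element of $Z_{n-1}\subset\R\,iu+Z_m$. As $r^m=o(r^\gamma\ell)$, its components are
\[
\psi_1=p+\text{const}+o(r^\gamma\ell),\qquad\psi_2=q+o(r^{\gamma-2}\ell).
\]
On each large circle, the oscillation of $\psi_1$ is at least $cr^\gamma\ell$, and the maximum of $|\psi_2|$ is at least $c(r^\beta+r^{\gamma-2}\ell)$. Since $\Psi[h]$ is radial, the claim follows.
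\end{proof}

\section{The orthogonality conditions}\label{secker}

Finite dimensionality of the spaces $Z_\mu$ is contained in Proposition \ref{fredholm}. We prove the other assertions of Theorem \ref{kernel} in turn.

\begin{proof}[Proof of Theorem \ref{kernel}(i)]
Let $\cE_\mu$ be the space of smooth $\phi=O(X^\mu)$ for which $L[\phi]$ has compact support, and take $\mu=k+1/2$. By Proposition \ref{expansion}, $\cE_\mu/\cE_{-\mu}$ is isomorphic to $\bigoplus_{|l|\le k}\cH_l$, which has dimension $4k+2$. By Proposition \ref{fredholm} and (\ref{green}),
\[
L[\cE_{\pm\mu}]=\{h\in C_c^\infty:h\perp Z_{\mp\mu}\},
\]
and this space has codimension $\dim Z_{\mp\mu}$ in $C_c^\infty$. Now $L$ induces a surjection
\[
\cE_\mu/\cE_{-\mu}\to L[\cE_\mu]/L[\cE_{-\mu}]
\]
with kernel isomorphic to $Z_\mu/Z_{-\mu}$. Both the kernel and the image have dimension $\dim Z_k-\dim Z_{-k-1}$. This number is therefore $2k+1$.

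For large $r$ we have $\partial_ju=iu(A_j-ib_j/2)$. By Lemma \ref{coeff}, these functions have leading terms $d\,\partial_j\theta$, which span $\cH_{-1}$ because $d\ne0$. This gives the formula for $Z_{-1}$. By Lemma \ref{jacobi} and the case $k=1$, we get $\dim Z_0=3+\dim Z_{-2}=\dim Z_1$. Hence $Z_1=Z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}(ii)]
Write $u=w(r)e^{id\theta}$, and let $z=iu\psi\in Z_{-2d}$, where now $\psi=z/(iu)$ for all $r>0$. The maps $z\mapsto e^{-id\tau}z(e^{i\tau}x)$ and $z\mapsto-\overline{z(\overline x)}$ commute with $L$. After projecting and rotating, we may assume that
\[
\psi=\varphi_1(r)+i\varphi_2(r)\quad(k=0),\qquad\text{or}\qquad\psi=\varphi_1(r)\cos k\theta+i\varphi_2(r)\sin k\theta\quad(k\ge1).
\]
Then $\varphi=(\varphi_1,\varphi_2)$ solves
\begin{equation}\label{ode}
(rw^2\varphi')'=\frac{w^2}r\begin{pmatrix}k^2&2dk\\2dk&k^2+2w^2r^2\end{pmatrix}\varphi .
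\end{equation}
For $k\ge1$ we have
\[
z=\tfrac i2w\big((\varphi_1+\varphi_2)e^{i(d+k)\theta}+(\varphi_1-\varphi_2)e^{i(d-k)\theta}\big).
\]
The coefficient of $e^{ij\theta}$ in a smooth function is $r^{|j|}$ times a smooth function of $r$. So $\varphi_1+\varphi_2\to0$ as $r\to0$ if $k\ge1$, and $\varphi$ is $C^1$ up to $r=0$ if $k=0$ or $k\ge2d$.

If $k=0$ or $k\ge2d$, the matrix in (\ref{ode}) is positive semidefinite. Multiply by $\varphi$ and integrate over $(0,\infty)$. The boundary terms vanish, so $\varphi$ is constant, and hence zero.

Let $1\le k<2d$. A leading term of $z$ would be a multiple of $r^{\pm k}\cos k\theta$, which contradicts $z=O(r^{-2d})$. So $\varphi$ lies in the space $\mathcal S$ of solutions of (\ref{ode}) that decay, with their derivatives, faster than every power. The Wronskian $rw^2(\varphi'\cdot\widetilde\varphi-\varphi\cdot\widetilde\varphi')$ is constant, and it defines a nondegenerate form on the four dimensional solution space. This form vanishes between $\mathcal S$ and the solutions that are polynomially bounded at infinity. The latter include $\mathcal S$ and two further independent solutions, obtained by projecting $\zeta_P$ for $P=r^{\pm k}\cos k\theta$ at large $r$. Thus $2\dim\mathcal S+2\le4$, that is, $\dim\mathcal S\le1$.

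For $T>1$, solve (\ref{ode}) with value $(1,1)$ and derivative zero at $r=T$. The matrix has positive entries, so both components are positive and nonincreasing on $(0,T]$. Normalize the Cauchy data at $r=1$ and let $T\to\infty$ along a subsequence. We obtain a solution $\eta\ne0$ on $(0,\infty)$ with nonnegative, nonincreasing components. If $\eta\notin\mathcal S$, then (\ref{leading}) gives $\eta_1\sim cr^{-k}$ and $\eta_2\sim-c\,dk\,r^{-k-2}$ with $c\ne0$. These have opposite signs, which is impossible. Hence $\mathcal S=\R\eta$. Since $\eta_1+\eta_2$ does not tend to zero at the origin, we conclude that $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}(iii)]
The function $z=\partial_\theta u-d\,iu$ solves $L[z]=0$. For large $r$ it equals $iu(\partial_\theta\sigma-i\partial_\theta\rho/\rho)$, so $z\in Z_{-1}$ by Lemma \ref{coeff}. If $Z_{-2}=\{0\}$, part (i) gives $z=a\cdot\nabla u$ for some $a\in\R^2$. After a translation this reads $\partial_\theta u=d\,iu$, so $u=f(r)e^{id\theta}$.

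The real and imaginary parts of $f$ solve the same linear equation,
\[
g''+r^{-1}g'-d^2r^{-2}g+(1-|f|^2)g=0,
\]
and are regular at the origin. They are therefore proportional, and $f$ is real up to a constant phase. The only real regular profiles with $|f|\to1$ are $\pm w_d$, by \cite{HH}.
\end{proof}

\end{document}
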